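\documentclass[a4paper,leqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathcal Q}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Morse index one solutions without symmetry]{Morse index one does not imply symmetry for semilinear problems in the disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to $-\Delta u=g(|x|,u)$ in a ball of $\R^N$ with Dirichlet conditions and Morse index at most $N$ are known to be foliated Schwarz symmetric when $g$, or its derivative, is convex in $u$. We show that convexity cannot be dropped, not even for Morse index one. There are positive polynomials $K$ and $f$ such that
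\[
\left\{\begin{array}{ll}
-\Delta u = K(|x|^2)f(u) \qquad & \text{ in the unit disc } B, \\
u= 0 & \text{ on } \partial B,
\end{array} \right.
\]
has a positive solution of Morse index one which is invariant under no reflection and no nontrivial rotation. It is nondegenerate up to rotations and minimizes the energy locally under a mass constraint. The proof rests on a general method which lowers the Morse index by a uniformly small change of the nonlinearity. We also prove that, in any dimension and without convexity, a solution of index at most $N$ is either foliated Schwarz symmetric or has no hyperplane of symmetry.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the relation between the Morse index and the symmetry of solutions to
\begin{equation}\label{general}
\left\{\begin{array}{ll}
-\Delta u = g(|x|,u) \qquad & \text{ in } B, \\
u= 0 & \text{ on } \partial B,
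\end{array} \right.
\end{equation}
where $B$ is the unit ball of $\R^N$, $N\ge2$. We always assume that
\begin{enumerate}[\bf H.1]
\item $g=g(r,t)$ and its derivative $g_t$ are continuous on $[0,1]\times\R$.
\end{enumerate}
By a solution we mean a bounded weak solution, so that $u\in W^{2,s}(B)$ for all $s<\infty$. The linearized operator and its quadratic form are
\[
L_u\varphi=-\Delta\varphi-g_t(|x|,u)\varphi,\qquad
\Q_u(\varphi)=\int_B\left(|\nabla\varphi|^2-g_t(|x|,u)\varphi^2\right)dx ,
\]
and the Morse index $m(u)$ is the number of negative Dirichlet eigenvalues of $L_u$, counted with multiplicity.

The Morse index is used in two complementary ways to describe the shape of a solution. The first is to exclude radial symmetry. Aftalion and Pacella \cite{AP} showed that sign-changing radial solutions of autonomous problems have index at least $N+1$. Amadori and Gladiali \cite{AG1,AG2} obtained lower bounds for the H\'enon type nonlinearities $|x|^\alpha f(u)$ by means of a singular eigenvalue problem, and deduced that least energy nodal solutions of the H\'enon problem are not radial. Their bounds require nothing on the shape of $f$.

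The second is to prove that some symmetry survives. It is classical that solutions of index zero are radial, for every $g$. Solutions of index one need not be, as the ground states of the H\'enon problem show \cite{SSW}. The natural substitute is \emph{foliated Schwarz symmetry}: for some unit vector $p$, the function $u$ depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in this angle. Pacella \cite{P} proved it for solutions of index one when $g$ is strictly convex in $t$. After the work of Pacella and Weth \cite{PW}, see also \cite{GPW} and the monograph \cite{DP}, the state of the art is the following.

\begin{theorem*}[\cite{P,PW,GPW}]
Let $g$ be smooth and assume that either $g(r,\cdot)$ is convex for every $r$, or $g_t(r,\cdot)$ is convex for every $r$. Then every solution to \eqref{general} with $m(u)\le N$ is foliated Schwarz symmetric.
\end{theorem*}

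Convexity enters the proof when the equation for the difference between $u$ and a reflection of $u$ is compared with the linearized equation. It is a real restriction: it leaves out bistable nonlinearities, and sign-changing solutions for $|u|^{p-1}u$ with $1<p<2$ (see the recent account in \cite{CLZ}). There are reasons to expect that it is only technical. It is not needed for index zero. It is not needed either for the usual examples of solutions of low index, namely constrained \emph{global} minimizers, whose symmetry follows from reflection and polarization arguments \cite{L,SW,BWW}. To our knowledge it has not been known whether the theorem holds for a general $g$, even in the plane and for index one.

Our main result answers this question in the negative. The nonlinearity has the same separated form as in H\'enon type problems, with a general radial weight. In the plane $(r,\theta)$ stand for polar coordinates.

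\begin{theorem}\label{main}
Let $N=2$ and let $k\ge3$ be odd. There exist polynomials $K$ and $f$, positive on $\R$, and a positive solution $u$ to
\begin{equation}\label{separated}
\left\{\begin{array}{ll}
-\Delta u = K(|x|^2)f(u) \qquad & \text{ in } B, \\
u= 0 & \text{ on } \partial B,
\end{array} \right.
\end{equation}
with the following properties.
\begin{enumerate}[i)]
\item $m(u)=1$, and the kernel of $L_u$ is spanned by $\partial_\theta u$.
\item $u\circ R\ne u$ for every $R\in O(2)$ other than the identity.
\item The restriction of $u$ to some circle $\{|x|=r_0\}$ has at least $k$ local maxima.
\item Let $F'=f$ and $\mathcal E(v)=\int_B\left(\frac12|\nabla v|^2-K(|x|^2)F(v)\right)dx$. If $v\in H^1_0(B)$ is close enough to $u$ and $\int_Bv=\int_Bu$, then $\mathcal E(v)>\mathcal E(u)$ unless $v$ is a rotation of $u$.
\end{enumerate}
\end{theorem}

So a solution of index one may have no symmetry at all, and it may oscillate in the angle as many times as we wish. By {\it iv)}, the symmetry results for constrained global minimizers do not extend to local ones. Since $K>0$, problem \eqref{separated} is also the autonomous equation $-\Delta_{\mathfrak g}u=f(u)$ for the rotationally invariant analytic metric $\mathfrak g=K(|x|^2)\,dx^2$. The example is robust: by Proposition \ref{persistence}, it persists under all perturbations of the nonlinearity which are small together with their derivative in $t$.

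Behind Theorem \ref{main} there is a general fact. If $u$ is a nonradial solution in the disc, then $\partial_\theta u$ lies in the kernel of $L_u$. If it has $\ell$ nodal domains, Courant's theorem gives $m(u)\ge\ell-1$. We show that this is essentially all that the shape of $u$ can say about its index. Let $u_0$ be a solution for a nonlinearity $g_0$, and assume that
\begin{enumerate}[\bf H.1]\setcounter{enumi}{1}
\item $\partial_\theta u_0$ and $\partial^2_\theta u_0$ have finitely many common zeros in $B\setminus\{0\}$;
\item if $\varphi\in\ker L_{u_0}$ and $\int_B\kappa(|x|,u_0)\varphi\,dx=0$ for every polynomial $\kappa(r,t)$, then $\varphi$ is a multiple of $\partial_\theta u_0$.
\end{enumerate}
Assumption H.3 holds in particular when $u_0$ is nondegenerate up to rotations.

\begin{theorem}\label{lowering}
Let $N=2$, let $g_0$ satisfy H.1 and let $u_0$ be a corresponding solution satisfying H.2 and H.3. Let $\ell$ be the number of nodal domains of $\partial_\theta u_0$. Then there are nonlinearities $g_n$ satisfying H.1 and corresponding solutions $u_n$ such that
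\[
g_n\to g_0\ \text{ locally uniformly},\qquad u_n\to u_0\ \text{ in } C^1(\overline B),\qquad m(u_n)\le\ell-1 .
\]
\end{theorem}

The idea is the following. Along the nodal line of $\partial_\theta u_0$, the function $u_0$ has a maximum or a minimum with respect to $\theta$, so it stays close to its extremal value on a comparatively wide strip. We add to $g_0$ a small but steep decreasing step located at that value. The solution hardly moves, while the linearized operator acquires a barrier which acts as a Dirichlet condition on the nodal line. The nodal domains are then decoupled, and each of them contributes exactly one eigenvalue near zero. The decoupling is reminiscent of Matano's stable patterns in dumbbell domains \cite{M}, but here it is produced by the nonlinearity.

To obtain Theorem \ref{main} we need a nonsymmetric $u_0$ with $\ell=2$. We take an explicit solution of a linear equation, following the way in which Stern \cite{S} and Lewy \cite{Le} built spherical harmonics with two nodal domains. A last step turns a general $g(|x|,u)$ into a product of a function of $|x|$ and a function of $u$, without changing the index.

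The total lack of symmetry in Theorem \ref{main} is unavoidable. Indeed a single reflection can replace the convexity assumption.

\begin{theorem}\label{alternative}
Let $N\ge2$, let $g$ satisfy H.1 and let $u$ be a solution to \eqref{general} with $m(u)\le N$. Then either $u$ is foliated Schwarz symmetric, or it is symmetric with respect to no hyperplane through the origin.
\end{theorem}

The proof of Theorem \ref{alternative} combines the use of half-balls in \cite{P} with a Borsuk--Ulam argument as in \cite{PW}. By Theorem \ref{main} the second alternative does occur for $N=2$. We do not know whether it occurs for $N\ge3$, or for the particular weights $|x|^\alpha$; see Remark \ref{open}.

Section \ref{sec:prel} collects some preliminary facts. Theorems \ref{alternative}, \ref{lowering} and \ref{main} are proved in Sections \ref{sec:hyperplane}, \ref{sec:lowering} and \ref{sec:example}, respectively.

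\section{Preliminaries}\label{sec:prel}

We write $\varphi^\pm=\max\{\pm\varphi,0\}$, $r=|x|$, and we use the following standard fact. If $q\in L^\infty(D)$ and $-\Delta-q$ has a positive solution $\psi\in H^1_0(D)$ in a bounded domain $D$, then its first eigenvalue in $D$ is zero and is simple. Thus its quadratic form is nonnegative on $H^1_0(D)$ and vanishes only on the multiples of $\psi$.

Differentiating the weak formulation of \eqref{general} along a one-parameter group of rotations, one sees that $x_i\partial_ju-x_j\partial_iu\in H^1_0(B)$ lies in the kernel of $L_u$. In particular it belongs to $C^1(\overline B)$.

In the rest of this section $N=2$. Rotation invariance will be handled by a Lagrange multiplier, which vanishes thanks to the next lemma.

\begin{lemma}\label{multiplier}
Let $g$ satisfy H.1, $\psi\in L^\infty(B)$, $\tau\in\R$, and let $v\in W^{2,4}(B)\cap H^1_0(B)$ solve $-\Delta v=g(r,v)+\tau\psi$. If $\int_B\psi\,\partial_\theta v\ne0$, then $\tau=0$.
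\end{lemma}
\begin{proof}
Test the equation with $\partial_\theta v\in H^1_0(B)$. Both $\nabla v\cdot\nabla\partial_\theta v=\frac12\partial_\theta|\nabla v|^2$ and $g(r,v)\partial_\theta v$ are derivatives with respect to $\theta$, so their integrals vanish.
\end{proof}

The spectral information that we shall carry through the construction is encoded in one condition. Given $h\in L^2(B)$ we set
\[
X_h=\Big\{\varphi\in H^1_0(B)\,:\,\int_B\varphi=\int_B\varphi h=0\Big\},
\]
and we say that a solution $u$ has \emph{property $(P_h)$} if it is not radial and $\Q_u>0$ on $X_h\setminus\{0\}$.

\begin{lemma}\label{Ph}
If $u$ has property $(P_h)$, then $m(u)=1$, the kernel of $L_u$ is spanned by $\partial_\theta u$, and $\int_Bh\,\partial_\theta u\neq0$. Moreover $\Q_u(\varphi)\ge c\|\nabla\varphi\|_2^2$ on $X_h$ for some $c>0$.
\end{lemma}
\begin{proof}
Since $X_h$ has codimension at most two, $L_u$ has at most two nonpositive eigenvalues. The function $\partial_\theta u\not\equiv0$ is in the kernel and has zero mean, so it is not a first eigenfunction. Hence the first eigenvalue is negative, the second is zero and the third is positive. As $\Q_u(\partial_\theta u)=0$, we have $\partial_\theta u\notin X_h$, that is $\int_Bh\,\partial_\theta u\ne0$. The last claim follows by compactness, because $\Q_u(\varphi)-\|\nabla\varphi\|_2^2$ is weakly continuous.
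\end{proof}

We need to perturb the nonlinearity in a weak topology. For $q\in L^\infty(B)$ let
\[
\|q\|_*=\sup\Big\{\Big|\int_Bq\psi\Big|\,:\,\psi\in W^{1,1}_0(B),\ \|\nabla\psi\|_1\le1\Big\}.
\]
From the embeddings $W^{1,1}_0\subset L^2$ and $W^{1,4}\subset C(\overline B)$ we get
\begin{equation}\label{star}
\begin{gathered}
\|q\|_{W^{-1,4}}\le C\|q\|_*\le C'\|q\|_\infty,\qquad \|qv\|_*\le C\|q\|_*\|v\|_{W^{1,4}},\\
\Big|\int_Bq\varphi^2\Big|\le C\|q\|_*\|\nabla\varphi\|_2^2\quad\text{ for }\varphi\in H^1_0(B).
\end{gathered}
\end{equation}
Besides, since $|\psi|$ is admissible whenever $\psi$ is,
\begin{equation}\label{star2}
|q|\le \tilde q\quad\Longrightarrow\quad\|q\|_*\le\|\tilde q\|_* .
\end{equation}

\begin{proposition}\label{persistence}
Let $g$ and $g_n$ satisfy H.1, and let $u$ be a solution for $g$ with property $(P_h)$. Assume that
\begin{equation}\label{convergence}
\|g_n(r,v)-g(r,v)\|_*+\|\partial_tg_n(r,v)-g_t(r,v)\|_*\to0
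\end{equation}
uniformly for $v\in W^{1,4}_0(B)$ with $\|v-u\|_{W^{1,4}}\le1$. Then for large $n$ there is a solution $u_n$ for $g_n$ with property $(P_h)$, and $u_n\to u$ in $W^{1,4}(B)$.
\end{proposition}
\begin{proof}
Let $E=\{w\in W^{1,4}_0(B):\int_Bw\,\partial_\theta u=0\}$. By Lemma \ref{Ph} and the Fredholm alternative, $\mathcal A(w,\tau)=L_uw-\tau\partial_\theta u$ is an isomorphism from $E\times\R$ onto $W^{-1,4}(B)$. The equation
\begin{equation}\label{aux}
-\Delta(u+w)=g_n(r,u+w)+\tau\partial_\theta u
\end{equation}
reads $\mathcal A(w,\tau)=\mathcal N_n(w)$, where $\mathcal N_n(w)=g_n(r,u+w)-g(r,u)-g_t(r,u)w$. If $w,w'$ have norm at most $\rho\le1$, then $\mathcal N_n(w)-\mathcal N_n(w')=q\,(w-w')$ with
\[
q=\int_0^1\partial_tg_n\big(r,u+sw+(1-s)w'\big)\,ds-g_t(r,u).
\]
By \eqref{convergence} and the continuity of $g_t$, the norm $\|q\|_*$ is as small as we wish if $\rho$ is small and $n$ is large. Also $\|\mathcal N_n(0)\|_*\to0$. By \eqref{star} and the contraction principle, \eqref{aux} has a solution $(w_n,\tau_n)\to0$ in $E\times\R$.

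The right-hand side of \eqref{aux} is bounded, so $u_n=u+w_n\in W^{2,4}(B)$. For large $n$ we have $\int_B\partial_\theta u\,\partial_\theta u_n>0$, hence $u_n$ is not radial and $\tau_n=0$ by Lemma \ref{multiplier}. Finally $\|\partial_tg_n(r,u_n)-g_t(r,u)\|_*\to0$, so $|\Q_{u_n}(\varphi)-\Q_u(\varphi)|\le o(1)\|\nabla\varphi\|_2^2$ by \eqref{star}. The coercivity in Lemma \ref{Ph} gives $(P_h)$.
\end{proof}

Note that \eqref{convergence} holds if $g_n\to g$ and $\partial_tg_n\to g_t$ locally uniformly.

\section{Morse index of solutions with a hyperplane of symmetry}\label{sec:hyperplane}

In this section the dimension is arbitrary.

\begin{proof}[Proof of Theorem \ref{alternative}]
Assume that $u$ is even in $x_N$, and let $B^+=B\cap\{x_N>0\}$. For $e\in E=\R^{N-1}\times\{0\}$ the function
\[
J_e=x_N\,\partial_eu-(x\cdot e)\,\partial_Nu
\]
is in the kernel of $L_u$ and is odd in $x_N$, so it is a Dirichlet solution in $B^+$. Let $E_1\subset E$ be the orthogonal complement of the kernel of the linear map $e\mapsto J_e$. Put $d=\dim E_1$ and let $W$ be the orthogonal complement of $E_1$ in $\R^N$. The rotations in the planes spanned by $e_N$ and by a vector of $W\cap E$ preserve $u$. Together with the reflection in $x_N$ they generate $O(W)$, so $u$ is $O(W)$-invariant. If $d=0$ then $u$ is radial. Let $d\ge1$.

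Suppose first that $J_p$ does not change sign in $B^+$ for some unit vector $p\in E_1$. Then zero is the first eigenvalue of $L_u$ in $B^+$ and it is simple, so $d=1$. Therefore $u$ depends only on $r$ and on the angle $\vartheta$ between $x$ and $p$. Denoting by $x_W$ the projection of $x$ on $W$, we have $J_p=-x_N|x_W|^{-1}\partial_\vartheta u$. Thus $u$ is monotone in $\vartheta$, and it is foliated Schwarz symmetric with respect to $p$ or $-p$.

Suppose now that $J_e$ changes sign in $B^+$ for every $e\in E_1\setminus\{0\}$. We show that $m(u)\ge N+1$, against the assumption. Complete $e_N$ to an orthonormal basis of $W$. The first eigenvalue of $L_u$ in $B^+$ is negative. By the $O(W)$-invariance, the same holds in the half-ball corresponding to each of the $N-d$ coordinates of $W$. By odd extension we obtain $N-d$ eigenfunctions with negative eigenvalue, each of them odd in one of these coordinates and even in the others.

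It remains to find $d+1$ negative eigenvalues in the space $H$ of the functions in $H^1_0(B)$ which are even in all the coordinates of $W$. Let $\varphi_1>0,\varphi_2,\dots,\varphi_l$ be an orthonormal basis of the eigenfunctions in $H$ with negative eigenvalue, and assume that $l\le d$. For $e$ in the unit sphere of $E_1$ let $\hat J_e=\mathrm{sgn}(x_N)J_e\in H$ and
\[
\Phi(e)=\Big(\int_B\hat J_e^-\varphi_1\Big)\hat J_e^+-\Big(\int_B\hat J_e^+\varphi_1\Big)\hat J_e^- .
\]
Then $\Phi(e)\not\equiv0$, $\Phi(e)$ is orthogonal to $\varphi_1$, and $\Phi$ is odd and continuous with values in $L^2(B)$. Testing $L_uJ_e=0$ in $B^+$ with $J_e^\pm$ gives $\Q_u(\Phi(e))=0$. As $l-1\le d-1$, the Borsuk--Ulam theorem provides $e$ such that $\Phi(e)$ is orthogonal to $\varphi_2,\dots,\varphi_l$ as well. Hence $L_u\Phi(e)=0$ in $B$. But $\Phi(e)$ is even in $x_N$ and vanishes on $\{x_N=0\}$, so its Cauchy data on this hyperplane are zero. Unique continuation gives $\Phi(e)\equiv0$, a contradiction.
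\end{proof}

\section{Lowering the Morse index in the disc}\label{sec:lowering}

Throughout this section $N=2$ and $g_0,u_0$ are as in Theorem \ref{lowering}. We write
\[
h_0=\partial_\theta u_0,\qquad L_0=L_{u_0},\qquad \Q_0=\Q_{u_0},
\]
and we denote by $D_1,\dots,D_\ell$ the nodal domains of $h_0$. We shall prove the following more precise statement.

\begin{proposition}\label{precise}
Let $\psi_1,\dots,\psi_\ell\in L^2(B)$ be such that the matrix $\big(\int_{D_i}h_0\psi_j\big)_{i,j}$ is invertible. There are $g_n$ satisfying H.1 and corresponding solutions $u_n$ such that $g_n\to g_0$ locally uniformly, $u_n\to u_0$ in $C^1(\overline B)$, and
\[
\Q_{u_n}(\varphi)>0\quad\text{ for all }\varphi\in H^1_0(B)\setminus\{0\}\text{ orthogonal in $L^2(B)$ to }\psi_1,\dots,\psi_\ell .
\]
\end{proposition}

Let $Z=\{x\in B:h_0(x)=0\}$. We call \emph{fold arc} a subset of $Z$ of the form $\Gamma=\{(r,\Theta(r)):r\in I\}$, where $I\subset(0,1)$ is a nondegenerate compact interval, $\Theta\in C^1(I)$, and for some $\beta\in(0,\pi)$ the function $\partial_\theta^2u_0$ does not vanish on the compact set
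\[
\{(r,\theta)\,:\,r\in I,\ |\theta-\Theta(r)|\le\beta\}.
\]
By H.2 and the implicit function theorem, there is a sequence of fold arcs $\Gamma_1,\Gamma_2,\dots$ whose relative interiors cover $Z$ up to a finite set. We denote their data by $I_i,\Theta_i,\beta_i$.

For $v\in C(\overline B)$ and $r\in I_i$ we define the height of $v$ along $\Gamma_i$ by
\[
H_i[v](r)=\max\{v(r,\theta)\,:\,|\theta-\Theta_i(r)|\le\beta_i\}
\]
if $\partial^2_\theta u_0<0$ on $\Gamma_i$, and by the corresponding minimum otherwise. We extend $H_i[v]$ to a continuous function on $[0,1]$, constant on each side of $I_i$. The map $v\mapsto H_i[v]$ is $1$-Lipschitz for the uniform norms.

Fix an integer $n$. For $\e>0$ we introduce the perturbation
\begin{equation}\label{step}
G_{\e,v}(r,t)=-\e\sum_{i=1}^n\tanh\Big(\frac{t-H_i[v](r)}{\e^7}\Big).
\end{equation}
It is decreasing in $t$, and $|G_{\e,v}|\le n\e$. Its steps must be placed at the heights of the perturbed solution itself, which calls for a fixed point argument. In the next two lemmas the constants may depend on $n$, but not on $\e$.

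Let $\mathcal K=\ker L_0$ and $d=\dim\mathcal K-1$. By H.3, no nonzero element of $\mathcal K$ is orthogonal to $h_0$ and to all the functions $\kappa(r,u_0)$. So we can fix polynomials $\kappa_1,\dots,\kappa_d$ such that $h_0$ and the $L^2$-projections of $\kappa_1(r,u_0),\dots,\kappa_d(r,u_0)$ on $\mathcal K$ form a basis of $\mathcal K$.

\begin{lemma}\label{fixed}
For all small $\e$ there are $u\in W^{2,4}(B)\cap H^1_0(B)$ and $\mu\in\R^d$ such that
\begin{equation}\label{estimate}
\|u-u_0\|_{C^{1,1/2}(\overline B)}+|\mu|\le C\e
\end{equation}
and $u$ solves \eqref{general} with
\begin{equation}\label{newg}
g(r,t)=g_0(r,t)+\sum_{j=1}^d\mu_j\kappa_j(r,t)+G_{\e,u}(r,t).
\end{equation}
\end{lemma}
\begin{proof}
Let $E$ be the space of the functions in $W^{2,4}(B)\cap H^1_0(B)$ which are $L^2$-orthogonal to $\mathcal K$. By the choice of the $\kappa_j$,
\[
\mathcal A(w,\mu,\tau)=L_0w-\sum_j\mu_j\kappa_j(r,u_0)-\tau h_0
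\]
is an isomorphism from $E\times\R^d\times\R$ onto $L^4(B)$. Writing $u=u_0+w$, the equation
\begin{equation}\label{withtau}
-\Delta u=g_0(r,u)+\sum_j\mu_j\kappa_j(r,u)+G_{\e,u}(r,u)+\tau h_0
\end{equation}
reads $(w,\mu,\tau)=T(w,\mu,\tau):=\mathcal A^{-1}\big(\mathcal R(w,\mu)+G_{\e,u}(r,u)\big)$, where
\[
\mathcal R(w,\mu)=g_0(r,u)-g_0(r,u_0)-\partial_tg_0(r,u_0)w+\sum_j\mu_j\big(\kappa_j(r,u)-\kappa_j(r,u_0)\big).
\]
The map $T$ is continuous and compact on $C(\overline B)\times\R^d\times\R$. Consider the closed ball of radius $M\e$ in this space. For fixed $M$ we have $\|\mathcal R\|_\infty=o(\e)$ on it, uniformly. So for small $\e$ the image of the ball is bounded in $E\times\R^d\times\R$ by $C_0(n+1)\e$, with $C_0$ independent of $M$. If $M$ was chosen large enough, $T$ maps the ball into itself, and Schauder's theorem gives a fixed point.

Estimate \eqref{estimate} follows from $W^{2,4}(B)\subset C^{1,1/2}(\overline B)$. Once $u$ and $\mu$ are fixed, the function \eqref{newg} satisfies H.1. By \eqref{estimate}, $\int_Bh_0\,\partial_\theta u>0$ for small $\e$, so $\tau=0$ in \eqref{withtau} by Lemma \ref{multiplier}.
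\end{proof}

For the solution in Lemma \ref{fixed} we have, as $\e\to0$,
\begin{equation}\label{form}
\Q_u(\varphi)\ge\Q_0(\varphi)+\int_BW\varphi^2-o(1)\int_B\varphi^2,
\end{equation}
where
\[
W=-\partial_tG_{\e,u}(r,u)=\e^{-6}\sum_{i=1}^n\sech^2\Big(\frac{u-H_i[u](r)}{\e^7}\Big)\ge0 .
\]
The next estimate says that $W$ is a barrier along the fold arcs. Elsewhere we shall only use that $W\ge0$.

\begin{lemma}\label{barrier}
For small $\e$, for $i=1,\dots,n$ and for every $\varphi\in H^1_0(B)$,
\[
\int_{I_i}\varphi(r,\Theta_i(r))^2\,dr\le C\sqrt\e\int_B\left(|\nabla\varphi|^2+W\varphi^2\right)dx .
\]
\end{lemma}
\begin{proof}
By density we may take $\varphi$ smooth. Fix $r\in I_i$ and let $\theta_r$ be a point where the extremum defining $H_i[u](r)$ is attained. On the interval $|\theta-\Theta_i(r)|\le\beta_i$, the function $u_0(r,\cdot)$ has its extremum at $\Theta_i(r)$, and $|\partial^2_\theta u_0|\ge c>0$ uniformly in $r$. Therefore
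\[
\frac c2|\theta_r-\Theta_i(r)|^2\le2\|u-u_0\|_\infty\le C\e .
\]
For small $\e$ the point $\theta_r$ is then interior to the interval, and $\partial_\theta u(r,\theta_r)=0$. By \eqref{estimate}, $u$ is bounded in $C^{1,1/2}(\overline B)$. Hence, for $\theta\in J=[\theta_r,\theta_r+\e^5]$,
\[
|u(r,\theta)-H_i[u](r)|\le C|\theta-\theta_r|^{3/2}\le C\e^{15/2}\le\e^7,
\]
and so $W(r,\theta)\ge\frac13\e^{-6}$. Moreover $|\theta-\Theta_i(r)|\le C\sqrt\e$ on $J$, which gives
\[
\varphi(r,\Theta_i(r))^2\le2\varphi(r,\theta)^2+C\sqrt\e\int_0^{2\pi}(\partial_\theta\varphi)^2\,d\theta'\qquad\text{for }\theta\in J .
\]
Averaging over $J$, which has length $\e^5$, we obtain
\[
\varphi(r,\Theta_i(r))^2\le6\e\int_0^{2\pi}W\varphi^2\,d\theta+C\sqrt\e\int_0^{2\pi}(\partial_\theta\varphi)^2\,d\theta .
\]
It suffices to integrate over $I_i$, where $r$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{precise}]
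For each $n$ apply Lemma \ref{fixed} with the arcs $\Gamma_1,\dots,\Gamma_n$. Choose $\e$ so small that $n\e$, the right-hand side of \eqref{estimate}, the term $o(1)$ in \eqref{form} and the constant $C\sqrt\e$ in Lemma \ref{barrier} are all at most $1/n$. Call $g_n,u_n,W_n$ the resulting functions. Then $g_n\to g_0$ locally uniformly and $u_n\to u_0$ in $C^1(\overline B)$. We claim that the last assertion holds for all large $n$.

Otherwise, along a subsequence, there are $\varphi_n\in H^1_0(B)$ orthogonal to all the $\psi_j$ with $\|\varphi_n\|_2=1$ and $\Q_{u_n}(\varphi_n)\le0$. By \eqref{form},
\[
\Q_0(\varphi_n)+\int_BW_n\varphi_n^2\le\frac1n,\qquad\text{hence}\qquad\int_B\left(|\nabla\varphi_n|^2+W_n\varphi_n^2\right)\le C,
\]
with $C$ independent of $n$. Up to a subsequence, $\varphi_n\to\varphi$ weakly in $H^1_0(B)$ and strongly in $L^2(B)$. The limit is orthogonal to all the $\psi_j$, and $\|\varphi\|_2=1$, $\Q_0(\varphi)\le0$.

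By Lemma \ref{barrier}, the trace of $\varphi$ on each $\Gamma_i$ is zero. Since these are $C^1$ arcs and finite sets have zero capacity, $\varphi$ vanishes quasi-everywhere on $Z$. Therefore its restriction to each $D_i$ belongs to $H^1_0(D_i)$, see \cite[Chapter 3]{HP}. In $D_i$ the function $h_0$ is a Dirichlet solution of $L_0h_0=0$ with constant sign. So $\Q_0\ge0$ on $H^1_0(D_i)$, with equality only on the multiples of $h_0$. Thus $\varphi=c_ih_0$ in $D_i$ for some constants $c_i$. The orthogonality conditions give $\sum_ic_i\int_{D_i}h_0\psi_j=0$ for all $j$, whence $\varphi\equiv0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lowering}]
Apply Proposition \ref{precise} with $\psi_j=h_0\mathbf 1_{D_j}$. Then $L_{u_n}$ has at most $\ell$ nonpositive eigenvalues. One of them is zero, because $\partial_\theta u_n\not\equiv0$ for large $n$.
\end{proof}

\section{Separated nonlinearity: a solution with no symmetry}\label{sec:example}

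Here $N=2$ and $k\ge3$ is a fixed odd integer. We start from the linear nonlinearity
\[
g_0(r,t)=V(r)\,t,\qquad V(r)=\frac{2(3k-1)(2k-1)\,r^{k-3}}{(1+r^{k-1})^2}.
\]
Set
\[
\gamma=\frac{k-1}2,\qquad c=\frac{5k-1}{2k+2}>1,\qquad S=\frac{2r^\gamma}{1+r^{2\gamma}},\qquad T=\frac{1-r^{2\gamma}}{1+r^{2\gamma}},
\]
and
\[
a(r)=S^{1/\gamma}\,T\,(1-cS^2),\qquad b(r)=S^{k/\gamma}\,T .
\]
Then $b>0$ in $(0,1)$, and
\begin{equation}\label{q}
q(r):=\frac{a(r)}{b(r)}=S^{-2}-c\quad\text{ decreases strictly from $+\infty$ to $1-c<0$.}
\end{equation}
In particular $a$ has exactly one zero $r_0\in(0,1)$. We fix $\delta$ such that
\begin{equation}\label{delta}
0<k\delta<(c-1)\sin\frac\pi{2k},
\end{equation}
and we define
\[
u_0=a(r)\cos\theta+\delta\,b(r)\sin k\theta .
\]

\begin{lemma}\label{base}
The function $u_0$ solves \eqref{general} with $g=g_0$ and satisfies H.2 and H.3. The function $h_0=\partial_\theta u_0$ has exactly two nodal domains.
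\end{lemma}
\begin{proof}
\emph{The equation and its kernel.} Let $s=-\log r$, so that $S=\sech(\gamma s)$ and $T=\tanh(\gamma s)$. For $j\ge 1$, the equation $L_0(\psi(r)e^{ij\theta})=0$ becomes
\begin{equation}\label{SL}
-\psi_{ss}-\gamma^2\lambda(\lambda+1)S^2\psi=-j^2\psi\quad\text{ for }s>0,\qquad\lambda=1+\frac k\gamma=3+\frac1\gamma .
\end{equation}
For every $\nu>0$ we have
\[
(S^\nu T)_{ss}=\gamma^2\big(\nu^2-(\nu+1)(\nu+2)S^2\big)S^\nu T .
\]
Taking $\nu=k/\gamma=\lambda-1$ shows that $b$ solves \eqref{SL} with $j=k$. Taking $\nu=1/\gamma=\lambda-3$ and then $\nu+2$, and noting that $c=\frac{2\nu+5}{2\nu+2}$ for $\nu=1/\gamma$, shows that $a$ solves it with $j=1$. The functions $a(r)e^{i\theta}$ and $b(r)e^{ik\theta}$ are smooth on $\overline B$ and vanish on $\partial B$, so $u_0$ is a solution.

The Dirichlet problem for \eqref{SL} is the singular eigenvalue problem of \cite{AG1,AG2}, written in the variable $s$. Since $b$ has no interior zero and $a$ has one, Sturm's theorem shows that $-k^2$ and $-1$ are its first two eigenvalues. So $-j^2$ is not an eigenvalue for any other integer $j\ge1$. Every element of $\ker L_0$ is therefore the sum of a radial function and of a linear combination of $a\cos\theta$, $a\sin\theta$, $b\cos k\theta$, $b\sin k\theta$.

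\emph{Assumption H.3.} Let $\varphi$ be as in H.3. By the density of polynomials in $r$,
\begin{equation}\label{moments}
\int_0^{2\pi}u_0^i\,\varphi\,d\theta=0\qquad\text{for all }r\in(0,1)\text{ and }i=0,1,2,\dots
\end{equation}
The case $i=0$ shows that the radial part of $\varphi$ vanishes. Since $h_0$ satisfies \eqref{moments} too, after subtracting a multiple of $h_0$ we may assume that
\[
\varphi=A_1\,a\cos\theta+A_2\,b\sin k\theta+A_3\,a\sin\theta .
\]
The case $i=1$ gives $A_1a^2+A_2\delta b^2\equiv0$, so $A_1=A_2=0$ by \eqref{q}. If $A_3\ne0$, the case $i=k$ says that the polynomial
\[
y\mapsto\int_0^{2\pi}(y\cos\theta+\delta\sin k\theta)^k\sin\theta\,d\theta
\]
vanishes for all $y>0$. But the coefficient of $y^{k-1}$ is
\[
k\delta\int_0^{2\pi}\cos^{k-1}\theta\,\sin\theta\,\sin k\theta\,d\theta=2^{1-k}\pi k\delta\ne0 .
\]
Hence $\varphi=0$.

\emph{Assumption H.2.} On the ray $\theta=0$ we have $h_0=k\delta b>0$, and on the ray $\theta=\pi$ we have $h_0=-k\delta b<0$. Elsewhere
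\[
h_0=b(r)\sin\theta\,\big(p(\theta)-q(r)\big),\qquad p(\theta)=\frac{k\delta\cos k\theta}{\sin\theta}.
\]
At a zero of $h_0$ in $B\setminus\{0\}$ we have $\partial_\theta h_0=b(r)\sin\theta\,p'(\theta)$. Now $p'(\theta)\sin^2\theta$ is a nonzero trigonometric polynomial, and for each $\theta$ the equation $q(r)=p(\theta)$ has at most one solution. This proves H.2.

\emph{Nodal domains.} Since $k$ is odd, $h_0(-x)=-h_0(x)$. It is thus enough to show that $\{h_0>0\}$ is connected. This open set is the union of the ray $\{\theta=0,\ 0<r<1\}$ and of
\[
\Omega_1=\{0<\theta<\pi,\ q(r)<p(\theta)\},\qquad\Omega_2=\{-\pi<\theta<0,\ q(r)>p(\theta)\}.
\]
By \eqref{q}, the sections of these two open sets with fixed $\theta$ are intervals. Those of $\Omega_2$ are never empty, so $\Omega_2$ is connected. The section of $\Omega_1$ is nonempty if and only if $p(\theta)>1-c$. This inequality holds on $(0,\frac\pi{2k})$, where $p>0$, and on $[\frac\pi{2k},\pi-\frac\pi{2k}]$ by \eqref{delta}. On $(\pi-\frac\pi{2k},\pi)$ the function $p$ decreases from $0$ to $-\infty$. So the nonempty sections correspond to an interval $(0,\theta_1)$, and $\Omega_1$ is connected. Finally the ray $\theta=0$ lies in the closure of both $\Omega_1$ and $\Omega_2$.
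\end{proof}

Counting the modes $j=0,\dots,k-1$ in \eqref{SL} one finds $m(u_0)\ge2k$. Proposition \ref{precise} will bring the index down to one.

The next step separates the variables. We concentrate the nonlinearity on many thin annuli, and we add to the solution a very steep radial function. The solution then takes values in disjoint intervals on different annuli, and a single function of $u$ can describe them all.

\begin{proposition}\label{separation}
Let $g(r,t)$ be a polynomial, and let $v$ be a corresponding solution with property $(P_h)$. For every $\eta>0$ there are a smooth radial function $\widetilde K\ge0$, a smooth function $\tilde f\geq 1$ on $\R$, a radial function $U$, and a solution $\tilde u$ for the nonlinearity $\widetilde K(r)\tilde f(t)$, such that $\tilde u$ has property $(P_h)$ and $\|\tilde u-U-v\|_\infty<\eta$.
\end{proposition}
\begin{proof}
Let $M$ be a bound for $\|w\|_\infty$ over all $w\in W^{1,4}_0(B)$ with $\|w-v\|_{W^{1,4}}\le1$. Choose $C_0\ge0$ such that $g+C_0\ge1$ on $[0,1]\times[-M-1,M+1]$. For $n\ge2$ set
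\[
r_j=\frac jn,\qquad A=10n(M+1),\qquad\sigma=\frac1{2n^2(A+C_0)}<\frac1{4n}.
\]
Take smooth radial functions $\rho_0,\dots,\rho_{n-1}\ge0$ as follows. The function $\rho_0$ is supported in $\{r<\frac1{2n}\}$ and $\int_B\rho_0=2\pi A$. For $j\ge1$, $\rho_j$ is supported in $\{|r-r_j|<\sigma\}$ and $\int_B\rho_j=\pi(r_j^2-r_{j-1}^2)$. Let $\chi_n=\rho_1+\dots+\rho_{n-1}$. We have
\[
\chi_n-1=\operatorname{div}\Big(y(r)\frac xr\Big),\qquad y(r)=\frac1r\int_0^r(\chi_n(s)-1)\,s\,ds,
\]
and $|y|\le C/n$ by the choice of the masses. Therefore
\begin{equation}\label{chi}
\|\chi_n-1\|_*\le\frac Cn,\qquad\|\chi_n\|_*\le C .
\end{equation}

Let $U\in H^1_0(B)$ solve $-\Delta U=\rho_0+C_0\chi_n$. It is radial and nonincreasing, and $A\le-rU'\le A+C_0$ for $r\ge\frac1{2n}$. Put $t_0=U(\frac1{2n})$ and $t_j=U(r_j)$ for $j=1,\dots,n-1$. Then $t_{j-1}-t_j\ge5(M+1)$, and
\begin{equation}\label{osc}
U\ge t_0\ \text{ on }\operatorname{supp}\rho_0,\qquad|U-t_j|\le\frac1n\ \text{ on }\operatorname{supp}\rho_j\quad(j\ge1).
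\end{equation}
The intervals $T_0=[t_0-M-1,\infty)$ and $T_j=[t_j-M-1,t_j+M+1]$ are pairwise disjoint. So there is a smooth $\tilde f\ge1$ such that
\[
\tilde f=1\ \text{ on }T_0,\qquad\tilde f(t)=g(r_j,t-t_j)+C_0\ \text{ on }T_j\quad(j\ge1).
\]
Let $\widetilde K=\rho_0+\chi_n$ and
\[
g_n(r,t)=\sum_{j=1}^{n-1}\rho_j(r)\,g\big(r_j,\,t+U(r)-t_j\big).
\]
By \eqref{osc}, for $|t|\le M$ we have
\begin{equation}\label{identity}
\widetilde K\tilde f(U+t)=-\Delta U+g_n(r,t),\qquad\widetilde K\tilde f'(U+t)=\partial_tg_n(r,t).
\end{equation}

Again by \eqref{osc}, $|g_n-\chi_ng|+|\partial_tg_n-\chi_ng_t|\le C\chi_n/n$ for $|t|\le M$, with $C$ independent of $n$. Moreover $g(r,w)$ and $g_t(r,w)$ are bounded in $W^{1,4}(B)$ when $\|w-v\|_{W^{1,4}}\le1$. Writing $g_n-g=(g_n-\chi_ng)+(\chi_n-1)g$, and similarly for the derivatives, we deduce \eqref{convergence} from \eqref{star}, \eqref{star2} and \eqref{chi}.

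Proposition \ref{persistence} provides solutions $v_n\to v$ for $g_n$ with property $(P_h)$. By \eqref{identity}, for large $n$ the function $\tilde u=U+v_n$ solves $-\Delta\tilde u=\widetilde K\tilde f(\tilde u)$, and its linearized operator coincides with that of $v_n$. So $\tilde u$ has property $(P_h)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Construction.} Fix $\eta>0$. By Lemma \ref{base} we can apply Proposition \ref{precise} to $u_0$, with $\ell=2$, $\psi_1=1$ and $\psi_2=h_0$. The required matrix is invertible, since its determinant is, up to the sign,
\[
\int_Bh_0^+\int_B(h_0^-)^2+\int_Bh_0^-\int_B(h_0^+)^2>0 .
\]
We obtain a nonlinearity satisfying H.1 and a solution with property $(P_{h_0})$ whose uniform distance from $u_0$ is less than $\eta$.

By Weierstrass' theorem this nonlinearity is a locally uniform limit of polynomials in $(r,t)$, together with its derivative in $t$. By Proposition \ref{persistence} we may therefore assume that it is a polynomial. Proposition \ref{separation} then gives $\widetilde K$, $\tilde f$ and $\tilde u$.

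Next we approximate $\sqrt{\widetilde K}$ uniformly on $[0,1]$ by polynomials in $r^2$, and $\sqrt{\tilde f}$ in $C^1_{\rm loc}(\R)$ by polynomials in $t$. We square them and add a small positive constant. One more application of Proposition \ref{persistence} yields positive polynomials $K$, $f$ and a solution $u$ to \eqref{separated} with property $(P_{h_0})$, such that
\begin{equation}\label{close}
\|u-U-u_0\|_\infty<3\eta\qquad\text{for some radial function }U .
\end{equation}
The maximum principle gives $u>0$, and {\it i)} follows from Lemma \ref{Ph}. We now check the other properties, for $\eta$ small.

\emph{Proof of ii).} Fix $r_*\in(0,r_0)$ and let $c_j=\int_0^{2\pi}u(r_*,\theta)e^{-ij\theta}d\theta$. By \eqref{close}, $c_1$ is close to $\pi a(r_*)\ne0$ and $c_k$ is close to $-i\pi\delta b(r_*)\ne0$. So $c_1\ne0$, and $c_k\bar c_1^{\,k}$ is not real. The first fact excludes the invariance under a nontrivial rotation. If $u$ were invariant under the reflection $\theta\mapsto2\omega-\theta$, all the numbers $e^{ij\omega}c_j$ would be real, and so would be $c_k\bar c_1^{\,k}$.

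\emph{Proof of iii).} We have $u_0(r_0,\theta)=\delta b(r_0)\sin k\theta$. By \eqref{close}, $u(r_0,\cdot)$ has a local maximum in each of the $k$ arcs where $\sin k\theta>0$.

\emph{Proof of iv).} The functional $\mathcal E$ is rotation invariant and of class $C^2$ on $H^1_0(B)$, since $N=2$ and $F$ is a polynomial. Denote by $R_\omega$ the rotation of angle $\omega$. The derivative of $\omega\mapsto\int_B(u\circ R_\omega)h_0$ at $\omega=0$ is $\int_Bh_0\,\partial_\theta u$, which is not zero by Lemma \ref{Ph}. Hence, if $v$ is close to $u$ in $H^1_0(B)$, there is a small $\omega$ such that $\varphi=v\circ R_\omega-u$ is orthogonal to $h_0$, and $\varphi$ is small in $H^1_0(B)$. If in addition $\int_Bv=\int_Bu$, then $\varphi\in X_{h_0}$. By the coercivity in Lemma \ref{Ph},
\[
\mathcal E(v)=\mathcal E(u+\varphi)=\mathcal E(u)+\tfrac12\Q_u(\varphi)+o\big(\|\nabla\varphi\|_2^2\big)>\mathcal E(u)
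\]
unless $\varphi=0$.
\end{proof}

\begin{remark}\label{open}
\upshape
Two questions are left open. First, the barrier of Lemma \ref{barrier} acts where $u_0$ is critical along the spheres $\{|x|=r\}$. Generically such points form curves, which separate the domain when $N=2$ but have zero capacity when $N\ge3$. So the method does not decide whether convexity can be removed in higher dimension. By Theorem \ref{alternative}, this amounts to asking whether every solution with $m(u)\le N$ has one hyperplane of symmetry. Second, Proposition \ref{separation} uses the freedom to choose the weight. It gives no information on the nonlinearities $|x|^\alpha f(u)$ of \cite{AG2}, including the autonomous case $\alpha=0$. Theorem \ref{main} shows that any symmetry result for them without convexity must use the specific form of the weight.
\end{remark}

\end{document}
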